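\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\title[Widely degenerate anisotropic functionals]{A direct proof of Sobolev and Lipschitz regularity\\ for widely degenerate anisotropic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brasco, Leone, Pisante and Verde on the higher differentiability of bounded local minimizers of widely degenerate functionals with two growth exponents $2\le p\le q$. It uses neither fractional spaces nor a bootstrap. It works whenever $(N-2)(1/p-1/q)<1$, a range which contains the original one. Their Lipschitz theorem in dimension two then follows by a truncation argument.
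\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\mathbb{R}^N$ be open, $N\ge2$, and let $\mathbf p=(p_1,\dots,p_N)$ with $2\le p_1\le\dots\le p_N$. We consider the orthotropic functional
\begin{equation}\label{F}
\mathfrak F(u;\Omega')=\sum_{i=1}^N\int_{\Omega'}g_i(u_{x_i})\,dx+\int_{\Omega'}f\,u\,dx,\qquad \Omega'\Subset\Omega.
\end{equation}
The functions $g_i\in C^{1,1}_{\rm loc}(\mathbb R)$ are convex and, for some $\mathcal C\ge1$ and $\delta\ge0$, satisfy almost everywhere
\begin{equation}\label{growth}
g_i''(s)\le\mathcal C\,(|s|^{p_i-2}+1),\qquad\qquad g_i''(s)\ge\frac1{\mathcal C}\,(|s|-\delta)^{p_i-2}\quad\mbox{if }|s|>\delta.
\end{equation}
The model is $g_i(s)=(|s|-\delta_i)_+^{p_i}/p_i$. Ellipticity may be lost as soon as one component of the gradient lies in $[-\delta,\delta]$. The quantities that one can hope to differentiate are therefore
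\[
\mathcal V_i=V_i(u_{x_i}),\qquad\mbox{where}\quad V_i(s)=\int_0^s\sqrt{g_i''(t)}\,dt.
\]
Brasco, Leone, Pisante and Verde \cite{BLPV} proved that $\mathcal V_i\in W^{1,2}_{\rm loc}$ for bounded local minimizers, when $\mathbf p$ takes two suitably related values and $f\in W^{1,\mathbf p'}_{\rm loc}$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main results}

\begin{teo}[Sobolev regularity]\label{teo:S}
Let $\ell\in\{1,\dots,N-1\}$, $2\le p\le q$ and
\[
\mathbf p=(\underbrace{p,\dots,p}_{\ell},\underbrace{q,\dots,q}_{N-\ell}).
\]
Assume \eqref{growth}, $f\in W^{1,\mathbf p'}_{\rm loc}(\Omega)$ and
\begin{equation}\label{gap}
(N-2)\left(\frac1p-\frac1q\right)<1.
\end{equation}
If $u\in W^{1,\mathbf p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ is a local minimizer of $\mathfrak F$, then $\mathcal V_i\in W^{1,2}_{\rm loc}(\Omega)$ for $i=1,\dots,N$. Moreover, for $B_r\Subset B_R\Subset\Omega$,
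\begin{equation}\label{estimate}
\|\nabla\mathcal V_i\|_{L^2(B_r)}\le C\left(N,p,q,\mathcal C,\delta,r,R,\|u\|_{L^\infty(B_R)},\|f\|_{W^{1,\mathbf p'}(B_R)}\right).
\end{equation}
\end{teo}

\begin{oss}[Comparison with the original statement]
Theorem \ref{teo:S} contains \cite[Theorem 1.1]{BLPV}. For $\ell\le N-2$, the assumption made there is that either $p\ge N-2$, or $p<N-2$ and $q<(N-2)\,p/(N-2-p)$. This is exactly \eqref{gap}. For $\ell=N-1$ three regimes are listed. The first two are special cases of the alternatives just given, and the third requires $q<p/(\sqrt{N-1}-\sqrt p)^2$. This also implies \eqref{gap}, because for $N\ge3$
\[
\frac pq>\big(\sqrt{N-1}-\sqrt p\big)^2=1-\frac p{N-2}+\left(\sqrt{N-2}-\sqrt{\frac{(N-1)\,p}{N-2}}\right)^2\ge1-\frac p{N-2}.
\]
The dependence of the constant on the radii is left implicit in \cite{BLPV}. It is already needed for harmonic functions.
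\end{oss}

\begin{oss}[Comparison with later results]
For $g_i(s)=|s|^{p_i}/p_i$ and $f=0$, Bousquet and Brasco \cite{BB} obtained Lipschitz and Sobolev regularity for arbitrary $\mathbf p$, by a multiply recursive scheme. For the same $g_i$, Bousquet, Brasco and Leone \cite[Proposition 1.1]{BBL} proved higher integrability of the gradient by a finite Moser iteration, provided $f\in L^\gamma_{\rm loc}$ with $\gamma\ge2$. Grimaldi and Russo \cite{GR} allow variable coefficients and a Sobolev forcing term, but need $p_N<p_1+2$. None of these results contains \cite[Theorem 1.1]{BLPV}: there $\delta$ may be positive, $q-p$ may be large, and $f$ need not be square integrable.
\end{oss}

The same estimates give a quick proof of the second result of that paper, \cite[Theorem 1.4]{BLPV}, which is the model case of the following one.

\begin{teo}[Lipschitz regularity in dimension two]\label{teo:L}
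Let $N=2$ and $2\le p_1\le p_2$. Assume \eqref{growth} and $f\in W^{1,\mathbf p'}_{\rm loc}(\Omega)$. Then every local minimizer $u\in W^{1,\mathbf p}_{\rm loc}(\Omega)$ of $\mathfrak F$ is locally Lipschitz.
\end{teo}

\subsection{Comments on the proofs}
Throughout the paper we write
\[
p=p_1,\qquad q=p_N,\qquad \tau=\frac1p-\frac1q\in\Big[0,\frac12\Big),\qquad\theta=1+2\,\tau.
\]
Let $G\simeq1+\sum_i|u_{x_i}|^{p_i}$ be the energy density. Differentiating the equation bounds $\int|\nabla\mathcal V_i|^2$ by $\int G^{1-2/q}\,|\nabla u|^2$, whose integrand can be as large as $G^\theta$. In \cite{BLPV} this term is avoided by taking derivatives of fractional order. The order is then raised step by step through embeddings of anisotropic Besov--Nikol'ski\u{\i} spaces, and a study of the resulting nonlinear recursion shows that it reaches $1$.

We keep the full derivative and absorb the bad term directly, in one of two ways.
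\begin{itemize}
\item If $f\in L^\theta_{\rm loc}$, it is enough to test the undifferentiated equation once, with $u$ times a power of $|\nabla u|$. No restriction on $\mathbf p$ arises. When $\ell=N-1$, this integrability of $f$ follows from \eqref{gap}.
\item If $\ell\le N-2$, we use the Gagliardo--Nirenberg inequality in product form. The bad term occurs in only $\ell$ of the $N$ factors, so it comes back with the power $\ell\,\tau<1$.
\end{itemize}
These computations require a regularization. We carry it out on a torus, where it needs no regularity theory.

Testing with a bounded solution times a function of its gradient goes back to Ladyzhenskaya and Ural'tseva \cite[Chapter 4]{LU}. Related integrations by parts are used for nonstandard growth in \cite{Ch,Li,BFZ,BB} and in \cite{BBL}, which is the closest work. What matters here is the choice of the weight: it closes the estimate in one step, asks only for $f\in L^\theta$ with $\theta<2$, and is constant where all components of the gradient are small. Absorption by interpolation is classical for $(p,q)$-growth, see \cite{Ma}, and product inequalities are familiar from \cite{Tr}. A lower order term is used to control the size of the approximations in \cite{CKP,BBL}. In dimension two we combine Stampacchia's truncation method with the choice of a good circle. The latter idea, in the form of Lebesgue's lemma, is used for $f=0$ by Lindqvist and Ricciotti \cite{LR}.

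\subsection{Plan of the paper}
Section \ref{sec:2} contains two embeddings and the regularization. The a priori estimate is proved in Section \ref{sec:3}, for general $\mathbf p$. Theorems \ref{teo:S} and \ref{teo:L} are deduced in Sections \ref{sec:4} and \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and pointwise inequalities}
The space $W^{1,\mathbf p}(E)$ consists of the $u\in W^{1,1}(E)$ with $u_{x_i}\in L^{p_i}(E)$, and is normed by $\|u\|_{L^1}+\sum_i\|u_{x_i}\|_{L^{p_i}}$. We set $\mathbf p'=(p_1',\dots,p_N')$. Balls appearing together are concentric. Of the minimality of $u$ we use only the equation
\begin{equation}\label{EL}
\sum_{i=1}^N\big(g_i'(u_{x_i})\big)_{x_i}=f\qquad\mbox{in }\mathcal D'(\Omega).
\end{equation}
Subtracting an affine function from $g_i$ changes neither \eqref{EL} nor $V_i$, so we assume $g_i(0)=g_i'(0)=0$. We fix a nonnegative Borel representative of $g_i''$ satisfying \eqref{growth} everywhere. The chain rule for a Lipschitz function of a scalar Sobolev function holds with any such representative.

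Set $\lambda=\delta+1$. From \eqref{growth} and by integration,
\begin{gather}
g_i''(s)\le C\,(1+|s|)^{p_i-2},\qquad |g_i'(s)|\le C\,(1+|s|)^{p_i-1},\label{upper}\\
g_i''(s)\ge c\,(1+|s|)^{p_i-2}\qquad\mbox{if }|s|\ge\lambda,\label{lower}\\
1+V_i(s)^2\simeq1+g_i'(s)\,s\simeq1+g_i(s)\simeq(1+|s|)^{p_i},\label{equiv}
\end{gather}
with constants depending on $p_i,\mathcal C,\delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mono}
|V_i(a)-V_i(b)|^2\le\big(g_i'(a)-g_i'(b)\big)\,(a-b).
\end{equation}

\subsection{Two embeddings}
We recall the Gagliardo--Nirenberg inequality \cite{Ni}. If $1\le s,t,\sigma<\infty$ and $0\le a\le1$ satisfy $1/s=a\,(1/t-1/n)+(1-a)/\sigma$, then
\begin{equation}\label{GN}
\|\psi\|_{L^s}\le C\,\|\nabla\psi\|_{L^t}^a\,\|\psi\|_{L^\sigma}^{1-a}
\end{equation}
for compactly supported Sobolev functions on $\mathbb R^n$. On a cube the same holds without boundary conditions, with $C\,\|\psi\|_{L^\sigma}$ added on the right.

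\begin{lm}\label{lm:product}
If $(N-2)\,\tau\le1$ and $\psi\in W^{1,2}(\mathbb R^N)$ has compact support, then
\[
\int|\psi|^{2\theta}\,dx\le C\,\|\psi\|_{L^2}^{2-2(N-2)\tau}\,\prod_{j=1}^N\|\psi_{x_j}\|_{L^2}^{2\tau}.
\]
\end{lm}
\begin{proof}
Apply \eqref{GN}, with $s=2\theta$, $t=\sigma=2$ and $a=N\tau/\theta\le1$, to $\psi(\mu_1x_1,\dots,\mu_Nx_N)$. Choose $\mu_j>0$ so that $\prod_j\mu_j=1$ and $\mu_j\,\|\psi_{x_j}\|_{L^2}$ does not depend on $j$.
\end{proof}

\begin{lm}\label{lm:slices}
Let $Q=Q'\times I\subset\mathbb R^{N-1}\times\mathbb R$ be a cube. If $f\in W^{1,1}(Q)$ and $\nabla'f=(f_{x_1},\dots,f_{x_{N-1}})\in L^{p'}(Q)$, then
\[
\|f\|_{L^s(Q)}\le C\,\big(\|f\|_{W^{1,1}(Q)}+\|\nabla'f\|_{L^{p'}(Q)}\big),\qquad s=\frac{N\,p'}{N-1}.
\]
\end{lm}
\begin{proof}
Normalize the sum of norms on the right to be $1$. Since $f,f_{x_N}\in L^1(Q)$, we have $\|f(\cdot,x_N)\|_{L^1(Q')}\le C$ for almost every $x_N$. Then \eqref{GN} on $Q'$, with $t=p'$, $\sigma=1$ and $a=(N-1)/N$, gives
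\[
\int_{Q'}|f(x',x_N)|^s\,dx'\le C\int_{Q'}|\nabla'f(x',x_N)|^{p'}\,dx'+C.
\]
Integrate in $x_N$.
\end{proof}

\subsection{Regularization}
Let $\phi_\varepsilon$ be the standard mollifiers and let $g_{i,\varepsilon}(s)=g_i(s)+\varepsilon\,s^2/2$. For $0<\varepsilon\le1$ these functions satisfy \eqref{growth} with $\mathcal C+1$ in place of $\mathcal C$. We denote by $V_{i,\varepsilon}$ the primitive of $\sqrt{g_{i,\varepsilon}''}$ vanishing at $0$.

\begin{lm}\label{lm:approx}
Let $u\in W^{1,\mathbf p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ solve \eqref{EL}, let $B_\rho\Subset B_R\Subset\Omega$ and $M=\|u\|_{L^\infty(B_R)}$. For all small $\varepsilon>0$ there are a nondecreasing Lipschitz function $\beta_\varepsilon$ with $\beta_\varepsilon(0)=0$, and a function $v^\varepsilon\in W^{2,2}(B_\rho)\cap W^{1,\infty}(B_\rho)$, such that
\[
\sum_{i=1}^N\big(g_{i,\varepsilon}'(v^\varepsilon_{x_i})\big)_{x_i}=f*\phi_\varepsilon+\beta_\varepsilon(v^\varepsilon)\quad\mbox{and}\quad|v^\varepsilon|\le M+1\qquad\mbox{in }B_\rho.
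\]
Moreover, $V_i(v^\varepsilon_{x_i})\to\mathcal V_i$ in $L^2(B_\rho)$ as $\varepsilon\to0$.
\end{lm}

\begin{proof}
Take $\zeta\in C_0^\infty(B_R)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\overline{B_\rho}$. Regard $U=\zeta\,u$ as a function on a flat torus $\mathbb T$ containing $B_{2R}$. It belongs to $\mathcal X=\{v\in W^{1,2}(\mathbb T):v_{x_i}\in L^{p_i}(\mathbb T)\mbox{ for all }i\}$. Set
\[
\sigma_i=g_i'(U_{x_i})\in L^{p_i'}(\mathbb T),\qquad f_\varepsilon=\sum_i(\sigma_i*\phi_\varepsilon)_{x_i},\qquad
\beta_\varepsilon(s)=\varepsilon\,s+\|f_\varepsilon\|_{L^\infty}\,(|s|-M)_+\operatorname{sign}s.
\]
By \eqref{EL}, $f_\varepsilon=f*\phi_\varepsilon$ in $B_\rho$ for small $\varepsilon$. The functional
\[
v\mapsto\int_{\mathbb T}\Big(\sum_ig_{i,\varepsilon}(v_{x_i})+f_\varepsilon\,v+\int_0^v\beta_\varepsilon(s)\,ds\Big)\,dx
\]
is convex and coercive on $\mathcal X$. Its minimizer $v=v^\varepsilon$ satisfies
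\begin{equation}\label{torus}
\sum_i\int_{\mathbb T}g_{i,\varepsilon}'(v_{x_i})\,\varphi_{x_i}\,dx+\int_{\mathbb T}\big(f_\varepsilon+\beta_\varepsilon(v)\big)\,\varphi\,dx=0,\qquad\varphi\in\mathcal X.
\end{equation}

\emph{Bounds.} Where $v>M+1$ we have $f_\varepsilon+\beta_\varepsilon(v)>0$, so the test function $(v-M-1)_+$ gives $v\le M+1$. Likewise $v\ge-M-1$.

Next let $z=v(\cdot+h)-v$ and $k=|h|\,\|\nabla f_\varepsilon\|_{L^\infty}/\varepsilon$. Subtract \eqref{torus} from its translate and test with $(z-k)_+$. The principal part is nonnegative by convexity, and where $z>k$
\[
\beta_\varepsilon(v(\cdot+h))-\beta_\varepsilon(v)\ge\varepsilon\,z>|f_\varepsilon(\cdot+h)-f_\varepsilon|.
\]
Hence $z\le k$ for every $h$, and $v$ is Lipschitz. Testing with $z$ instead gives $\varepsilon\int|\nabla z|^2\le C_\varepsilon\,|h|^2$, so that $v\in W^{2,2}(\mathbb T)$.

\emph{Convergence.} Take $\varphi=v-U$ in \eqref{torus}. Since $|U|\le M$, we have $\beta_\varepsilon(v)\,(v-U)\ge\varepsilon\,v\,(v-U)\ge-\varepsilon\,U^2$. Similarly $\varepsilon\,v_{x_i}(v_{x_i}-U_{x_i})\ge-\varepsilon\,U_{x_i}^2$. Thus \eqref{mono} yields
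\[
D_\varepsilon:=\sum_i\|V_i(v_{x_i})-V_i(U_{x_i})\|_{L^2}^2\le\sum_i\|\sigma_i*\phi_\varepsilon-\sigma_i\|_{L^{p_i'}}\,\|v_{x_i}-U_{x_i}\|_{L^{p_i}}+\varepsilon\,\|U\|_{W^{1,2}}^2.
\]
By \eqref{equiv}, $\|v_{x_i}-U_{x_i}\|_{L^{p_i}}\le C\,(1+D_\varepsilon)$ with $C$ independent of $\varepsilon$. Therefore $D_\varepsilon\le o(1)\,(1+D_\varepsilon)$, and $D_\varepsilon\to0$.
\end{proof}

\section{The a priori estimate}\label{sec:3}

In this section $\mathbf p$ is arbitrary, and $\ell$ is an integer such that $p_j=q$ for $j>\ell$. We drop the index $\varepsilon$ and consider $v\in W^{2,2}(B_\rho)\cap W^{1,\infty}(B_\rho)$ such that
\begin{equation}\label{eqv}
\sum_{i=1}^N\big(g_i'(v_{x_i})\big)_{x_i}=f+\beta(v)\quad\mbox{and}\quad|v|\le M+1\qquad\mbox{in }B_\rho.
\end{equation}
Here $f$ is smooth, and $\beta$ is Lipschitz and nondecreasing with $\beta(0)=0$. Differentiating \eqref{eqv}, we get
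\begin{equation}\label{diff}
\sum_i\int g_i''(v_{x_i})\,v_{x_ix_j}\,\varphi_{x_i}\,dx+\int\big(f_{x_j}+\beta'(v)\,v_{x_j}\big)\,\varphi\,dx=0,\qquad\varphi\in W^{1,2}_0(B_\rho).
\end{equation}
We set
\[
\mathbf V=\big(V_1(v_{x_1}),\dots,V_N(v_{x_N})\big),\qquad G=1+|\mathbf V|^2\simeq\sum_i(1+|v_{x_i}|)^{p_i},
\]
and note that $|\mathbf V_{x_j}|^2=\sum_ig_i''(v_{x_i})\,v_{x_ix_j}^2$. Fix $r<\rho$ and let $\rho_1=(r+\rho)/2$. Constants may depend on $N,\mathbf p,\mathcal C,\delta,r,\rho,M$ and on an upper bound for $\|f\|_{W^{1,\mathbf p'}(B_\rho)}$, but not on $\beta$.

\begin{lm}[Caccioppoli inequalities]
For every nonnegative $W\in W^{1,2}_0(B_\rho)$,
\begin{equation}\label{first}
\int G\,W\,dx\le C\int(1+|f|)\,W\,dx+C\sum_i\int|g_i'(v_{x_i})|\,|W_{x_i}|\,dx.
\end{equation}
Moreover,
\begin{equation}\label{energy}
\int_{B_{\rho_1}}G\,dx\le C,
\end{equation}
and for every $j$ and every $\eta\in C^1_0(B_{\rho_1})$ with $0\le\eta\le1$,
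\begin{equation}\label{second}
\int\eta^2\,|\mathbf V_{x_j}|^2\,dx\le C\int G^{1-\frac2q}\,v_{x_j}^2\,|\nabla\eta|^2\,dx+C.
\end{equation}
\end{lm}

\begin{proof}
Test \eqref{eqv} with $v\,W$, discard $\beta(v)\,v\,W\ge0$, and use \eqref{equiv} and $|v|\le M+1$. This gives \eqref{first}.

By \eqref{upper}, $|g_i'(v_{x_i})|\le C\,G^{1-1/q}$. If $\eta$ is a cut-off function between $B_{\rho_1}$ and $B_\rho$, then \eqref{first} with $W=\eta^q$ gives $\int\eta^q\,G\le C+C\int(\eta^q\,G)^{1-1/q}$. Young's inequality yields \eqref{energy}.

Finally, take $\varphi=\eta^2\,v_{x_j}$ in \eqref{diff} and discard $\beta'(v)\,v_{x_j}^2\,\eta^2\ge0$. By Young's inequality,
\[
\int\eta^2\,|\mathbf V_{x_j}|^2\,dx\le4\sum_i\int g_i''(v_{x_i})\,v_{x_j}^2\,\eta_{x_i}^2\,dx+2\int\eta^2\,|f_{x_j}|\,|v_{x_j}|\,dx.
\]
Now $g_i''(v_{x_i})\le C\,G^{1-2/q}$, and the last integral is bounded by H\"older's inequality and \eqref{energy}.
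\end{proof}

\begin{prop}\label{prop:apriori}
We have $\|\mathbf V\|_{W^{1,2}(B_r)}\le C$ in each of the following cases:
\begin{itemize}
\item[(a)] for every $\mathbf p$, if $C$ may also depend on an upper bound for $\|f\|_{L^\theta(B_\rho)}$;
\item[(b)] if $\ell\,\tau<1$ and $(N-2)\,\tau\le1$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of {\rm(a)}]
Set
\[
w=\Big(1+\sum_j(|v_{x_j}|-\lambda)_+^2\Big)^{\frac12},\qquad\alpha=2-\frac{2\,p}q,\qquad m=\frac{2\,q}p.
\]
Then $w\simeq1+|\nabla v|$ and $1\le w^p\le C\,G$. We first check that
\begin{equation}\label{key}
|g_i'(v_{x_i})|\,|w_{x_i}|\le C\,G^{\frac12}\,|\nabla\mathbf V|.
\end{equation}
Indeed, $|w_{x_i}|$ is at most the sum of $|v_{x_ix_j}|$ over those $j$ for which $|v_{x_j}|>\lambda$. For such $j$,
\[
|g_i'(v_{x_i})|^2\le C\,G\,(1+|v_{x_i}|)^{p_i-2}\le C\,G\,\big(g_i''(v_{x_i})+g_j''(v_{x_j})\big).
\]
The last step is \eqref{lower}, applied to $g_i$ if $|v_{x_i}|\ge\lambda$ and to $g_j$ otherwise. Since $\big(g_i''(v_{x_i})+g_j''(v_{x_j})\big)\,v_{x_ix_j}^2\le2\,|\nabla\mathbf V|^2$, we obtain \eqref{key}.

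Let $\eta$ be a cut-off function between $B_r$ and $B_{\rho_1}$, and consider the finite quantities
\[
E=\int\eta^{m+2}\,|\nabla\mathbf V|^2\,dx,\qquad X=\int\eta^m\,w^\alpha\,G\,dx,\qquad J=\int_{B_{\rho_1}}\eta^{m-2}\,w^{2\alpha-2}\,G\,dx.
\]
We have $G^{-1/q}\le C\,w^{-p/q}=C\,w^{\alpha/2-1}$. Hence \eqref{second}, with $\eta^{m/2+1}$ in place of $\eta$, gives
\begin{equation}\label{EX}
E\le C\,(X+1).
\end{equation}
Now use \eqref{first} with $W=\eta^m\,w^\alpha$. By \eqref{key},
\[
X\le C\int(1+|f|)\,\eta^m\,w^\alpha\,dx+C\int\eta^{m-1}\,w^\alpha\,G^{1-\frac1q}\,dx+C\int\eta^m\,w^{\alpha-1}\,G^{\frac12}\,|\nabla\mathbf V|\,dx.
\]
Since $\theta=(p+\alpha)/p$ and $w^{p+\alpha}\le C\,w^\alpha\,G$, the first integral is at most $C\,X^{1-1/\theta}$ by H\"older's inequality. By the Cauchy--Schwarz inequality and the bound on $G^{-1/q}$, the second is at most $C\,(X\,J)^{1/2}$ and the third at most $(E\,J)^{1/2}$. From \eqref{EX} and Young's inequality we get
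\begin{equation}\label{XJ}
X\le C\,(1+J).
\end{equation}
It remains to observe that, for every $K>0$,
\[
\eta^{m-2}\,w^{2\alpha-2}\le K^{-2}\,\eta^m\,w^\alpha+K^{m-2}.
\]
Where $\eta\,w^{p/q}\ge K$, the left-hand side is at most the first term. Elsewhere it is at most $\eta^{m-2}\,w^\alpha=(\eta\,w^{p/q})^{m-2}\le K^{m-2}$. By \eqref{energy} we thus have $J\le K^{-2}\,X+C\,K^{m-2}$. Taking $K$ large in \eqref{XJ} gives $X\le C$, and we conclude by \eqref{EX} and \eqref{energy}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $Z(t)=\int_{B_t}G^\theta\,dx$. For $r\le s<t<\rho_1$, let $\eta$ be a cut-off function between $B_s$ and $B_t$ with $|\nabla\eta|\le2/(t-s)$, and set $\psi=\eta\,\sqrt G$. The quantity $G^{1-2/q}\,v_{x_j}^2$ is at most $C\,G^\theta$ for every $j$, and at most $C\,G$ for $j>\ell$. Since $|(\sqrt G)_{x_j}|\le|\mathbf V_{x_j}|$ and $Z(t)\ge|B_r|$, we get from \eqref{second} and \eqref{energy}
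\[
\|\psi\|_{L^2}\le C,\qquad\|\psi_{x_j}\|_{L^2}^2\le\frac C{(t-s)^2}\times
\begin{cases}Z(t),&j\le\ell,\\1,&j>\ell.\end{cases}
\]
Lemma \ref{lm:product} then gives
\[
Z(s)\le C\,(t-s)^{-2N\tau}\,Z(t)^{\ell\tau}.
\]
Let $\mu=2N\tau/(1-\ell\tau)$ and $S=\sup_{r\le s<\rho_1}(\rho_1-s)^\mu\,Z(s)$, which is finite. The choice $t=(s+\rho_1)/2$ shows that $S\le C\,S^{\ell\tau}$, so $S\le C$. Thus $Z((r+\rho_1)/2)\le C$, and we conclude by \eqref{second} and \eqref{energy}.
\end{proof}

\section{The local Sobolev estimate}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{teo:S}]
Let $\rho=(r+R)/2$ and take $v^\varepsilon$ from Lemma \ref{lm:approx}. For small $\varepsilon$, the norm of $f*\phi_\varepsilon$ in $W^{1,\mathbf p'}(B_\rho)$ is at most $\|f\|_{W^{1,\mathbf p'}(B_R)}$.

If $\ell\le N-2$, then $\ell\,\tau\le(N-2)\,\tau<1$, and case (b) of Proposition \ref{prop:apriori} applies.

If $\ell=N-1$, then \eqref{gap} reads $(N-1)\,\tau<1+\tau$. Hence $(N-1)\,\tau\,(1-2\tau)\le(1+\tau)\,(1-2\tau)\le1$, and
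\[
\frac\theta{p'}\le(1+2\tau)\,(1-\tau)=1+\tau\,(1-2\tau)\le\frac N{N-1}.
\]
By Lemma \ref{lm:slices} and a covering by cubes, $\|f*\phi_\varepsilon\|_{L^\theta(B_\rho)}\le C\,\|f\|_{W^{1,\mathbf p'}(B_R)}$ for small $\varepsilon$. So case (a) applies.

In both cases, since $0\le V_i'\le V_{i,\varepsilon}'$,
\[
\|\nabla V_i(v^\varepsilon_{x_i})\|_{L^2(B_r)}\le\|\nabla V_{i,\varepsilon}(v^\varepsilon_{x_i})\|_{L^2(B_r)}\le C,
\]
with $C$ as in \eqref{estimate}. As $V_i(v^\varepsilon_{x_i})\to\mathcal V_i$ in $L^2(B_r)$, the theorem follows.
\end{proof}

\begin{oss}[More exponents]
The same passage to the limit, based on case (a), gives $\mathcal V_i\in W^{1,2}_{\rm loc}$ for bounded local minimizers and \emph{arbitrary} $2\le p_1\le\dots\le p_N$, whenever $f\in W^{1,\mathbf p'}_{\rm loc}\cap L^\theta_{\rm loc}$. In the setting of Theorem \ref{teo:S} with $\ell=N-1$, Lemma \ref{lm:slices} provides this integrability for every $q$ as soon as $(N-1)\,(p-2)\le p^2$. In particular, for $\ell=N-1$ condition \eqref{gap} can be dropped if $p=2$, or $p\ge N-3$, or $N\le9$.
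\end{oss}

\section{The local Lipschitz estimate in dimension two}\label{sec:5}

We use Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS} in the following form. Let $y\ge0$ be nonincreasing on $[k_1,\infty)$, and suppose that $y(h)\le L\,(h-k)^{-2}\,y(k)^{1+\gamma}$ for $h>k\ge k_1$, with $\gamma>0$. Then $y(k_1+d)=0$ for some $d$ depending only on $L$, $\gamma$ and an upper bound for $y(k_1)$.

\begin{lm}\label{lm:plane}
Let $N=2$, $\kappa>0$ and $\|\psi\|_{W^{1,2}(B_{2r})}\le A$. Suppose that
\begin{equation}\label{level}
\int_{E_k}\psi_{x_1}^2\,dx\le A\,|E_k|^\kappa,\qquad E_k=B_t\cap\{\psi>k\},
\end{equation}
whenever $r<t<2r$, $k\ge A$ and the trace of $\psi$ on $\partial B_t$ is at most $k$. Then $\psi\le C(A,\kappa,r)$ in $B_r$.
\end{lm}

\begin{proof}
By Fubini's theorem and the one-dimensional Sobolev embedding, there are $t\in(r,2r)$ and $k_1=k_1(A,r)\ge A$ such that $\psi\le k_1$ on $\partial B_t$. For $h>k\ge k_1$ the function $\varphi=(\psi-k)_+\,1_{B_t}$ belongs to $W^{1,2}(\mathbb R^2)$, and
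\[
(h-k)^2\,|E_h|\le\int\varphi^2\,dx\le\|\varphi_{x_1}\|_{L^1}\,\|\varphi_{x_2}\|_{L^1}\le|E_k|\,\|\varphi_{x_1}\|_{L^2}\,\|\varphi_{x_2}\|_{L^2}\le A^{\frac32}\,|E_k|^{1+\frac\kappa2}.
\]
Stampacchia's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:L}]
Since $N=2$ and $q'>1$, Sobolev's embedding gives $f\in L^s_{\rm loc}$ for some $s>2$, and also $u\in L^4_{\rm loc}$. By density, \eqref{EL} can be tested with compactly supported functions of $W^{1,\mathbf p}$. Fix $B_{4r}\Subset\Omega$.

We first show that $u$ is locally bounded. If $k\ge0$ and $u\le k$ on $\partial B_t$, we test \eqref{EL} with $(u-k)_+\,1_{B_t}$. By \eqref{equiv},
\[
\int_{E_k}u_{x_1}^2\,dx\le C\,|E_k|+C\int_{E_k}|f|\,|u|\,dx\le C\,|E_k|^{\frac14},\qquad E_k=B_t\cap\{u>k\}.
\]
Lemma \ref{lm:plane} bounds $u$ from above in $B_r$. The same argument applies to $-u$, which solves an equation of the same type.

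We may now take $v=v^\varepsilon$ from Lemma \ref{lm:approx}, with $\rho=3r$ and $R=4r$. Case (b) of Proposition \ref{prop:apriori} applies with $\ell=1$, so $\psi=V_{1,\varepsilon}(v_{x_1})$ is bounded in $W^{1,2}(B_{2r})$, uniformly in $\varepsilon$. To check \eqref{level}, let $k=V_{1,\varepsilon}(b)$ with $b\ge\lambda$, and suppose that $\psi\le k$ on $\partial B_t$. Then $(v_{x_1}-b)_+\,1_{B_t}$ is admissible in \eqref{diff} with $j=1$. The term containing $\beta'$ is nonnegative. Integrating by parts the term containing $f$ and using \eqref{lower}, we get
\[
\int_{E_k}\psi_{x_1}^2\,dx\le\int_{E_k}(f*\phi_\varepsilon)\,v_{x_1x_1}\,dx\le C\int_{E_k}|f*\phi_\varepsilon|\,|\psi_{x_1}|\,dx,\qquad E_k=B_t\cap\{\psi>k\}.
\]
Hence
\[
\int_{E_k}\psi_{x_1}^2\,dx\le C\int_{E_k}|f*\phi_\varepsilon|^2\,dx\le C\,|E_k|^{1-\frac2s}.
\]
Since $V_{1,\varepsilon}(\lambda)\le C$, Lemma \ref{lm:plane} bounds $\psi$ from above in $B_r$, uniformly in $\varepsilon$. The same bound holds for $V_1(v_{x_1})\le\psi_+$, and thus for its limit $\mathcal V_1$. By \eqref{equiv}, $u_{x_1}$ is bounded from above in $B_r$. Changing signs and exchanging the variables in this last argument, we also bound $-u_{x_1}$ and $\pm u_{x_2}$.
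\end{proof}

\end{document}
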